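\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cCexp}{\cC^{\mathrm{exp}}}
\newcommand{\cCe}{\cC^{\mathrm{e}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise proof of transfer for bounds]{A pointwise proof of the
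transfer principle for bounds of motivic exponential functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers, Gordon and Halupczok on
transferring bounds for motivic exponential functions, including its uniform
version for linear combinations. The only inputs are Denef--Pas quantifier
elimination and orthogonality of characters. The method also shows that the
constant lost in the transfer can be any number greater than $1$, and an
example shows that it cannot always be $1$.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main result of Cluckers, Gordon and Halupczok \cite{CGH}: an
upper bound for a motivic exponential function over one local field stays
valid, up to a constant factor, over any other local field with the same
residue field, provided that the residue characteristic is large. This is
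Theorem~\ref{thm:bounds} below, and Theorem~\ref{thm:linear} is its
strengthening to linear combinations, also from \cite{CGH}. They contain the
transfer principle for identities of Cluckers and Loeser
\cite[Proposition~9.2.1]{CLexp} and the one for bounds without oscillation
\cite[Theorem~B.7]{ST}. We use neither of these special cases.

The proof in \cite{CGH}, which is the only earlier one known to us, constructs
an auxiliary function that oscillates only in the residue field and has the
same size as $\sup_\psi|H_\psi|^2$. It parametrizes the arguments of the
character $\psi$ by means of the cell decomposition theorem of \cite{CL},
separates them modulo the valuation ring by passing to arithmetic means, and
appeals to stability under integration. Cell decomposition is then applied
again, recursively, to remove the valued field variables, and quantifier
elimination concludes. Linear combinations need a second version of the
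construction, with Hermitian forms.

Our proof keeps only quantifier elimination and the Fourier estimate, and it
constructs no auxiliary function. We compare the two fields one point at a
time. At a point, $H_\psi$ is a finite sum $\sum_j a_j\psi(z_j)$. Its Fourier
coefficients in the variable $\psi$ are determined by the $a_j$ and the
residues of the differences $z_j-z_k$, and quantifier elimination provides a
point over the other field with the same data. Terms are grouped only after
the point has been fixed, so the grouping need not be definable. Complex
scalars are absorbed into the $a_j$, so linear combinations cost nothing extra.

Each of our three lemmas has precedents. The Fourier estimate inside
Lemma~\ref{lem:sums} is that of \cite[Corollary~4.3]{CGH}, which refines
\cite[Lemma~9.2.3]{CLexp}; see \cite[\S9.2]{CLNV} for a later variant.
Lemma~\ref{lem:match} is a standard kind of Ax--Kochen--Ershov statement,
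close to Denef's transfer of residues \cite[\S6]{Denef}, and it takes the
place of \cite[Proposition~4.4]{CGH}. Lemma~\ref{lem:finite} is the usual
argument for algebraic boundedness, as in \cite{vdD}. All three are proved
below. The simplification lies in applying the second lemma to the residues
of the differences $z_j-z_k$.

Finally, it is suggested in \cite[\S3]{CGH} that the constant might be taken
close to $1$. Proposition~\ref{prop:constant} confirms this by combining our
proof with the familiar tensor power trick. For further transfer principles
and their uses in the Langlands program, see \cite{CGHunif} and the survey
\cite{Csurvey}.

\section{Motivic exponential functions}

The setting is that of \cite[\S2]{CGH}. We recall as much of it as is needed.

\subsection*{Motivic functions}

Let $\Omega$ be the ring of integers of a number field. Write $\Loc_\Omega$
for the class of non-Archimedean local fields $F$ equipped with a ring
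homomorphism $\Omega\to F$ and a uniformizer $\varpi$, and $\Loc_{\Omega,M}$
for those of residue characteristic at least $M$. The valuation ring of $F$ is
$\cO_F$, and its residue field $k_F$ has $q_F$ elements. We say that $F$ and
$F'$ have \emph{the same residue field} if $k_F$ and $k_{F'}$ are isomorphic
as $\Omega$-algebras, and we then identify them by such an
isomorphism.\footnote{Compatibility with $\Omega$ is implicit in \cite{CGH}
and is needed even to transfer sentences. For $\Omega=\ZZ[i]$ and
$p\equiv5\bmod 8$, the element $1+i$ becomes a square under exactly one of the
two embeddings into $\QQ_p$, because $(1+i)(1-i)=2$ is a nonsquare unit.}

The Denef--Pas language has sorts $\VF$, $\RF$ and $\ZZ$ for the field, its
residue field and its value group. It consists of the ring language on $\VF$
and on $\RF$, the Presburger language on $\ZZ$, the valuation $\ord$, the
angular component $\ac$, and constants in $\VF$ for the elements of
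$\Omega[[t]]$. In $F$, one interprets $t$ as $\varpi$ and $\ac(z)$ as the
residue of $z\varpi^{-\ord z}$, with $\ac(0)=0$.

A \emph{definable set} $X\subset\VF^n\times\RF^*\times\ZZ^*$ is the family of
sets $X_F$ cut out by one formula, for $F\in\Loc_{\Omega,M}$ and some $M$.
Here a star denotes an unspecified finite exponent. A \emph{definable
function} is a family of functions whose graphs form a definable set. For
$Z\subset X\times W$, we write $Z_{F,x}\subset W_F$ for the fiber over
$x\in X_F$. We always take $M$ large enough for the finitely many objects
under discussion to be defined.

\begin{defn}
A \emph{motivic function} on a definable set $X$ is a finite sum of families
of functions of the form
\begin{equation}\label{eq:mot}
x\longmapsto \#Z_{F,x}\cdot q_F^{\alpha_F(x)}\cdot
\prod_{\mu}\beta_{\mu,F}(x)\cdot\prod_{\nu}\frac1{1-q_F^{n_\nu}},
\end{equation}
where the products are finite, $Z\subset X\times\RF^*$ and
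$\alpha,\beta_\mu\colon X\to\ZZ$ are definable, and the $n_\nu$ are nonzero
integers.
\end{defn}

\subsection*{Motivic exponential functions}

Let $\res\colon F\to k_F\cup\{\infty\}$ be the residue map on $\cO_F$,
extended by $\infty$ outside $\cO_F$. With $p$ the characteristic of $k_F$,
put
\[
\chi(u)=\exp\bigl(2\pi i\Tr_{k_F/\FF_p}(u)/p\bigr)\quad(u\in k_F),
\qquad \chi(\infty)=0 .
\]
Thus $\chi$ depends only on the residue field. Let $\cD_F$ be the set of
additive characters of $F$ that agree with $\chi\circ\res$ on $\cO_F$. It is
nonempty, since characters of an open subgroup extend.

\begin{defn}
The ring $\cCexp(X)$ of \emph{motivic exponential functions} consists of the
families $H=(H_{F,\psi})$, with $\psi\in\cD_F$, that admit a presentation
\begin{equation}\label{eq:exp}
H_{F,\psi}(x)=\sum_{s\in S}h_{s,F}(x)\sum_{y\in Y_{s,F,x}}
\chi\bigl(e_{s,F}(x,y)\bigr)\,\psi\bigl(g_{s,F}(x,y)\bigr).
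\end{equation}
Here $S$ is finite, the $h_s$ are motivic functions on $X$, and
$Y_s\subset X\times\RF^*$, $e_s\colon Y_s\to\RF$ and $g_s\colon Y_s\to\VF$ are
definable. If all $g_s$ can be taken to be zero, we write $H\in\cCe(X)$ and
drop the index $\psi$.
\end{defn}

\subsection*{Quantifier elimination}

Put $\rv(z)=(\ac(z),\ord z)\in k_F\times\ZZ$ for $z\neq0$, and
$\rv(0)=(0,0)$. The following is the only result about valued fields that we
quote.

\begin{thm}[{Pas \cite[Theorem~4.1]{Pas}}]\label{thm:pas}
Let $Z\subset\VF^n\times\RF^*\times\ZZ^*$ be definable. There are an integer
$M$, polynomials $f_1,\dots,f_r$ in $n$ variables over $\Omega[[t]]$, and a
formula $\theta$ involving only the sorts $\RF$ and $\ZZ$, such that
\[
(v,\xi)\in Z_F\iff
\theta\bigl(\rv f_1(v),\dots,\rv f_r(v),\xi\bigr)\text{ holds in }(k_F,\ZZ)
\]
for all $F\in\Loc_{\Omega,M}$, all $v\in F^n$ and all values $\xi$ of the
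remaining coordinates.
\end{thm}

This is elimination of $\VF$-quantifiers for Henselian fields of residue
characteristic zero, carried to large residue characteristic by compactness.
Constants from $\Omega[[t]]$ are treated as extra variables, and an equation
$f=0$ is written as $\ac(f)=0$. See \cite{Denef} for another proof. Some input
of this kind is unavoidable, since Theorem~\ref{thm:bounds} implies the
Ax--Kochen--Ershov principle: take $G=0$ and let $H$ be the truth value of a
sentence.

\section{Transfer principles for bounds and linear combinations}

The first two statements are Theorems 3.1 and 3.2 of \cite{CGH}.

\begin{thm}[Transfer of bounds]\label{thm:bounds}
Given a definable set $X$ and functions $H\in\cCexp(X)$ and $G\in\cCe(X)$,
there are integers $M$ and $N$ with the following property. Suppose that
$F,F'\in\Loc_{\Omega,M}$ have the same residue field and that
\[
|H_{F,\psi}(x)|\le|G_F(x)|\qquad\text{for all }\psi\in\cD_F,\ x\in X_F .
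\]
Then
\[
|H_{F',\psi'}(x')|\le N\,|G_{F'}(x')|
\qquad\text{for all }\psi'\in\cD_{F'},\ x'\in X_{F'} .
\]
For $H\in\cCe(X)$, this holds with $N=1$.
\end{thm}

This is the case $\ell=1$, $c=1$ of the next theorem, in which $M$ and $N$ do
not depend on the coefficients.

\begin{thm}[Transfer of bounds for linear combinations]\label{thm:linear}
Given a definable set $X$ and functions $H_1,\dots,H_\ell\in\cCexp(X)$ and
$G\in\cCe(X)$, there are integers $M$ and $N$ with the following property.
Suppose that $F,F'\in\Loc_{\Omega,M}$ have the same residue field and that
$c\in\CC^\ell$ satisfies
\begin{equation}\label{eq:hyp}
\Bigl|\sum_i c_iH_{i,F,\psi}(x)\Bigr|\le|G_F(x)|
\quad\text{for all }\psi\in\cD_F,\ x\in X_F .
\end{equation}
Then
\begin{equation}\label{eq:concl}
\Bigl|\sum_i c_iH_{i,F',\psi'}(x')\Bigr|\le N\,|G_{F'}(x')|
\quad\text{for all }\psi'\in\cD_{F'},\ x'\in X_{F'} .
\end{equation}
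For $H_1,\dots,H_\ell\in\cCe(X)$, this holds with $N=1$.
\end{thm}

With $G=0$, one obtains that a linear relation valid for all characters over
$F$ is valid over $F'$ with the same coefficients
\cite[Corollary~3.4]{CGH}. The following complement is not needed for the two
theorems.

\begin{prop}[The constant]\label{prop:constant}\leavevmode
\begin{enumerate}
\item In both theorems, $N$ can be any prescribed real number greater than
$1$, with $M$ depending on $N$.
\item There are $X$, $H$ and $G$ for which Theorem~\ref{thm:bounds} fails with
$N=1$, however large $M$ is.
\end{enumerate}
\end{prop}

\section{Proofs of the transfer principles}

We begin by comparing two finite character sums. No definability is involved
at this stage.

\begin{lem}\label{lem:sums}
Let $F$ and $F'$ have the same residue field. For $j$ in a finite set $J$, let
$a_j\in\CC$, $z_j\in F$ and $z'_j\in F'$. Suppose that the $z'_j$ take at most
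$N$ distinct values and that
\begin{equation}\label{eq:diff}
\res(z_j-z_k)=\res(z'_j-z'_k)\qquad\text{for all }j,k\in J .
\end{equation}
Then, for every $\psi'\in\cD_{F'}$,
\[
\Bigl|\sum_j a_j\psi'(z'_j)\Bigr|
\le N\sup_{\psi\in\cD_F}\Bigl|\sum_j a_j\psi(z_j)\Bigr| .
\]
\end{lem}

\begin{proof}
Call the supremum $B$. The set $\cD_F$ is a coset of the compact group dual to
$F/\cO_F$, so it carries an invariant probability measure $d\psi$. By
orthogonality of characters, $\int\psi(z)\,d\psi=\chi(\res z)$ for all
$z\in F$. Hence the numbers
\[
b_k:=\sum_j a_j\,\chi\bigl(\res(z_j-z_k)\bigr)
=\int\psi(-z_k)\sum_j a_j\psi(z_j)\,d\psi
\]
satisfy $|b_k|\le B$. Now group the terms of $\sum_j a_j\psi'(z'_j)$ by the
class of $z'_j$ modulo $\cO_{F'}$. There are at most $N$ groups. By
\eqref{eq:diff}, the group containing the index $k$ has sum
\[
\psi'(z'_k)\sum_j a_j\,\chi\bigl(\res(z'_j-z'_k)\bigr)=\psi'(z'_k)\,b_k ,
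\]
which has modulus at most $B$.
\end{proof}

The next two lemmas will supply the two hypotheses of Lemma~\ref{lem:sums}.

\begin{lem}\label{lem:match}
Let $X$ be a definable set, and let finitely many definable sets
$Z_i\subset X\times\RF^*\times\ZZ^*$ be given. There is an $M$ such that,
whenever $F,F'\in\Loc_{\Omega,M}$ have the same residue field and
$x'\in X_{F'}$, some $x\in X_F$ satisfies $Z_{i,F,x}=Z_{i,F',x'}$ for all $i$.
\end{lem}

\begin{proof}
Say $X\subset\VF^n\times\RF^*\times\ZZ^*$. Apply Theorem~\ref{thm:pas} to $X$
and to each $Z_i$. Let $f_1,\dots,f_r$ be all the polynomials that occur, and
put $\rho(v)=(\rv f_1(v),\dots,\rv f_r(v))$. If $x'=(v',\xi)$ with
$v'\in F'^{\,n}$, then $x=(v,\xi)$ is as required for any $v\in F^n$ with
$\rho_F(v)=\rho_{F'}(v')$. So it suffices to show that $\rho_F$ and
$\rho_{F'}$ have the same image.

The image of $\rho$ is a definable subset of $(\RF\times\ZZ)^r$. By
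Theorem~\ref{thm:pas} with $n=0$, it is defined in $(k_F,\ZZ)$ by a fixed
formula with finitely many parameters $\rv(\gamma)$, where
$\gamma\in\Omega[[t]]$. These parameters are the same for $F$ and $F'$ if $M$
is large. Indeed, this is clear for $\gamma=0$. Otherwise, let $\omega t^\nu$
be the lowest nonzero term of $\gamma$. Once $M$ exceeds the absolute norm of
$\omega$, the image of $\omega$ is a unit in both valuation rings, and
$\rv(\gamma)=(\res\omega,\nu)$ in both fields.
\end{proof}

\begin{lem}\label{lem:finite}
If $A\subset X\times\VF$ is definable and all fibers $A_{F,x}$ are finite,
then there are $M$ and $N$ such that $\#A_{F,x}\le N$ for all
$F\in\Loc_{\Omega,M}$ and $x\in X_F$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:pas} describes $A$ by polynomials $f_i(v,z)$, where
$x=(v,\xi)$ and $z$ is the last coordinate. Fix $F$ and $x$, and let
$z_0\in A_{F,x}$. If $z_0$ were a root of none of the nonzero polynomials
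among the $f_i(v,\cdot)$, then every $\rv f_i(v,\cdot)$ would be constant near
$z_0$, and the finite set $A_{F,x}$ would contain a ball. So
$\#A_{F,x}\le\sum_i\deg_z f_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bounds} and \ref{thm:linear}]
Present each $H_i$ as in \eqref{eq:exp}, with disjoint index sets $S_i$, and
let $S$ be their union. The sets
\[
A_{F,x}=\{g_{s,F}(x,y)\mid s\in S,\ y\in Y_{s,F,x}\}
\]
are finite, because $k_F$ is, and they are the fibers of a definable set. By
Lemma~\ref{lem:finite}, their cardinalities are at most some $N\ge1$ for $M$
large. If all $H_i$ lie in $\cCe(X)$, we take all $g_s=0$ and $N=1$.

Increase $M$ so that Lemma~\ref{lem:match} applies to the following finite
list:
\begin{itemize}
\item[(a)] the sets $Y_s$, the graphs of the $e_s$, and the sets $Z$ and
graphs of $\alpha,\beta_\mu$ from which the $h_s$ are built in \eqref{eq:mot},
together with the corresponding data for $G$;
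\item[(b)] for each $s,\tilde s\in S$, the set of $(x,y,\tilde y,u)$ with
$(x,y)\in Y_s$, $(x,\tilde y)\in Y_{\tilde s}$, $u\in\RF$ and
\[
\res\bigl(g_s(x,y)-g_{\tilde s}(x,\tilde y)\bigr)=u .
\]
\end{itemize}
Neither $M$ nor $N$ involves $c$.

Let $F$, $F'$ and $c$ be as in Theorem~\ref{thm:linear}. Given
$x'\in X_{F'}$, take $x\in X_F$ from Lemma~\ref{lem:match}. By (a), we have
$G_F(x)=G_{F'}(x')$. Also by (a), the finite set
\[
J=\{(s,y)\mid s\in S,\ y\in Y_{s,F,x}\}
\]
and the numbers
\[
a_{(s,y)}=c_i\,h_{s,F}(x)\,\chi\bigl(e_{s,F}(x,y)\bigr)\qquad(s\in S_i)
\]
do not change when $(F,x)$ is replaced by $(F',x')$. Put
$z_{(s,y)}=g_{s,F}(x,y)$ and $z'_{(s,y)}=g_{s,F'}(x',y)$. Then
\begin{equation}\label{eq:two}
\begin{aligned}
\sum_i c_iH_{i,F,\psi}(x)&=\sum_{j\in J}a_j\psi(z_j),\\
\sum_i c_iH_{i,F',\psi'}(x')&=\sum_{j\in J}a_j\psi'(z'_j).
\end{aligned}
\end{equation}
The $z'_j$ lie in $A_{F',x'}$, so they take at most $N$ values. Condition
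\eqref{eq:diff} holds by (b), where the value $\infty$ corresponds to the
absence of a $u$. By Lemma~\ref{lem:sums} and \eqref{eq:hyp}, for every
$\psi'\in\cD_{F'}$,
\begin{align*}
\Bigl|\sum_i c_iH_{i,F',\psi'}(x')\Bigr|
&\le N\sup_{\psi\in\cD_F}\Bigl|\sum_i c_iH_{i,F,\psi}(x)\Bigr|\\
&\le N\,|G_F(x)|=N\,|G_{F'}(x')| .
\end{align*}
This is \eqref{eq:concl}.
\end{proof}

We finish with the size of the constant.

\begin{proof}[Proof of Proposition \ref{prop:constant}]
(1) Let $N>1$ be given. Keep the notation of the preceding proof, but write
$d$ for the bound on $\#A_{F,x}$. Choose an integer $m\ge1$ with
$(m+1)^d\le N^m$. Add to the list (a), (b) the finitely many sets defined as
in (b) by the conditions
\[
\res\Bigl(\sum_{\nu=1}^m g_{s_\nu}(x,y_\nu)
-\sum_{\nu=1}^m g_{\tilde s_\nu}(x,\tilde y_\nu)\Bigr)=u
\qquad(s_\nu,\tilde s_\nu\in S),
\]
and choose $M$ and $x$ accordingly. The $m$-th power of the first sum in
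\eqref{eq:two} is
\[
\sum_{(j_1,\dots,j_m)\in J^m}a_{j_1}\cdots a_{j_m}\,
\psi(z_{j_1}+\dots+z_{j_m}),
\]
and likewise for the second. The added sets give \eqref{eq:diff} for these two
sums over $J^m$. An element $z'_{j_1}+\dots+z'_{j_m}$ is determined by how
often each member of $A_{F',x'}$ occurs as a summand, so there are at most
$(m+1)^d$ such elements. Lemma~\ref{lem:sums} and \eqref{eq:hyp} now give
\[
\Bigl|\sum_i c_iH_{i,F',\psi'}(x')\Bigr|^m
\le(m+1)^d\,|G_F(x)|^m\le N^m\,|G_{F'}(x')|^m .
\]

(2) Let $\Omega=\ZZ$, let $X$ be a point, and put
\[
H_{F,\psi}=1+\psi(\varpi^{-1}),\qquad G_F=2-q_F^{-4}.
\]
Let $p$ be any prime, and take $F=\QQ_p$ with $\varpi=p$. For $\psi\in\cD_F$,
the number $\zeta=\psi(1/p)$ satisfies $\zeta^p=\psi(1)\ne1$ and
$\zeta^{p^2}=1$. Hence
\[
|1+\zeta|\le2\cos\frac{\pi}{p^2}=2-4\sin^2\frac{\pi}{2p^2}
\le2-4p^{-4}\le G_F .
\]
Now take $F'=\FF_p(\!(t)\!)$ with $\varpi=t$. The character
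$\psi'\bigl(\sum_\nu u_\nu t^\nu\bigr)=\chi(u_0)$ lies in $\cD_{F'}$, and
$H_{F',\psi'}=2>|G_{F'}|$.
\end{proof}

\end{document}
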